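\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\fq}{\mathfrak q}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\punkt}[1]{\par\smallskip{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip{\large\bf #1}\par\nopagebreak\smallskip}
\newcommand{\stat}[1]{\par\smallskip{\sc #1}}
\newcommand{\fin}{\hfill$\square$\par\smallskip}

\begin{document}

\begin{center}
{\Large\bf Rayleigh half-triangles and non-matrix interpolation
of matrix beta-integrals of the series $B$, $C$, $D$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\begin{quotation}
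A Rayleigh half-triangle of rank $n$ is an interlacing array of $n^2$
positive numbers with rows of lengths $1,1,2,2,\dots,n-1,n-1,n$.
We evaluate a family of beta-integrals over these arrays. It contains
Neretin's integral over Rayleigh triangles in $[0,\infty)$ as a limit case.
It interpolates, in all three root multiplicities, the matrix
beta-integrals and the Hua--Pickrell measures of the seven classical series of
symmetric spaces that are not of type $A$.

The main step is an explicit integral over half-triangles for the
Heckman--Opdam hypergeometric function of type $BC_n$, valid for
every rank and for arbitrary multiplicities.
\end{quotation}}

\punkt{0.1. Interpolation of matrix beta-integrals.}
The eigenvalues of the upper left corners of a Hermitian matrix over
$\mathbb K=\R,\C,\mathbb H$ form an interlacing array, called a Rayleigh triangle.
Neretin \cite{N3} expressed the Gindikin beta-integrals and the Hua--Pickrell
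measures through these arrays. He showed that the formulas persist when
$\dim\mathbb K$ is replaced by a continuous parameter, and even by $n(n-1)/2$
independent parameters. This covers the three series of symmetric spaces of type $A$.

The other seven classical series have their own beta-integrals, taken over matrix wedges
and sections of wedges \cite{N1}, and their own Hua--Pickrell measures
\cite{Pic}, \cite{N2}. These series were left open in \cite[0.2]{N3}.
The survey \cite[5.3]{N4} records that no interpolation of their beta-integrals is known.

There is a specific difficulty. For suitable parameters, the average of the integrand over the
maximal compact subgroup is a spherical function times an elementary factor.
So an interpolation that retains the radial coordinates should yield an
integral representation of the Heckman--Opdam function of type $BC_n$
at multiplicities for which no group exists.

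\punkt{0.2. Purposes of the paper.}
We construct such an interpolation. Namely, we

--- evaluate a multi-parameter beta-integral over half-triangles (Theorem 1.1);

--- prove that, for arbitrary multiplicities, integration over all rows but the last
gives the Heckman--Opdam function of type $BC_n$ (Theorem 1.3);

--- deduce that the beta-integrals of \cite{N1} for the seven series, with all their
parameters, are special cases, and so are the Hua--Pickrell measures
(Theorems 1.4, 1.5).

Together with \cite{N3}, this achieves both aims of that paper for all ten
classical series. We do not treat the conjecture on Macdonald weights stated in \cite[1.7]{N3}.

\punkt{0.3. Earlier work.}
In type $A$, integrals over Rayleigh triangles represent Jack polynomials
\cite{OO} and Heckman--Opdam functions \cite{BG}. The method of kernel
identities, which we use in \S3, was applied to type $A$ in \cite{HR}.

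In type $BC_n$, the closest result known to us is due to R\"osler and Voit \cite{RV}.
They give a matrix integral when, in the notation of 1.3,
$\theta\in\{\frac12,1,2\}$, $b=\theta-1$, and $a$ ranges over a half-line.
For $\theta=1$ there is a determinantal formula \cite{Sh2}.
McSwiggen and Sahi \cite{MS} proved that, for all nonnegative multiplicities,
the function is the Laplace transform of a positive measure;
they obtain this measure as a limit of discrete ones.
Recursions in the rank are known for Koornwinder polynomials \cite{DE} and
for the $BC$ Toda chain \cite{BDK}.

One special case of our Corollary 1.2 is Zhang's formula \cite{Zh}.
The changes of variables in \S2 are those of Anderson \cite{And} and of \cite{N3}.
A two-step Dixon--Anderson kernel of the form (1.6) occurs in \cite{KS}.

\sect{\S\,1. Main results}

\punkt{1.1. Rayleigh half-triangles.}
For a row $x=(x_1,\dots,x_n)$ put
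$$
\Delta(x)=\prod_{i<j}(x_j-x_i),\qquad \Pi(x)=\prod_i x_i,\qquad
\Pi(1+x)=\prod_i(1+x_i).
$$
A {\it step of rank $n$} is a triple of rows $(x,\nu,y)$ of lengths $n$, $n-1$, $n-1$
such that
\begin{equation}
\begin{aligned}
&0<x_1<\nu_1<x_2<\dots<x_{n-1}<\nu_{n-1}<x_n,\\
&0<y_1<\nu_1<y_2<\dots<y_{n-1}<\nu_{n-1}.
\end{aligned}\tag{1.1}
\end{equation}
For $n=1$ the rows $\nu$, $y$ are empty. A {\it Rayleigh half-triangle} is a sequence of rows
$x^{(1)},\nu^{(2)},x^{(2)},\dots,\nu^{(n)},x^{(n)}$ in which
each $(x^{(j)},\nu^{(j)},x^{(j-1)})$ is a step of rank $j$.
Let $\cH_n$ be the set of such sequences.

Given a step, put $\nu_*=-1$, $\nu_0=0$, $I=\{*,0,1,\dots,n-1\}$, and
$$
P(z)=\prod_i(z-x_i),\qquad Q(z)=\prod_k(z-y_k),\qquad
N(z)=\prod_{\alpha\in I}(z-\nu_\alpha).
$$
The points $\nu_*$, $\nu_0$ are not counted as entries of the row $\nu$. For $\alpha\in I$ define
\begin{equation}
v_\alpha=\Bigl|\frac{P(\nu_\alpha)}{N'(\nu_\alpha)}\Bigr|,\qquad
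\eta_\alpha=\Bigl|\frac{Q(\nu_\alpha)}{N'(\nu_\alpha)}\Bigr|,\qquad
X_\alpha=v_\alpha\eta_\alpha,\qquad \xi_\alpha=\frac{X_\alpha}{X_*}.\tag{1.2}
\end{equation}
In particular, $v_*=\Pi(1+x)/\Pi(1+\nu)$ and $\eta_*=\Pi(1+y)/\Pi(1+\nu)$.

We need the Lauricella series in the variables $\xi_0,\dots,\xi_{n-1}$,
$$
F_C(s,s';c;\xi)=\sum_{m_0,\dots,m_{n-1}\ge0}(s)_{|m|}(s')_{|m|}
\prod_{\alpha=0}^{n-1}\frac{\xi_\alpha^{m_\alpha}}{m_\alpha!\,(c_\alpha)_{m_\alpha}},
\qquad |m|=\sum m_\alpha .
$$
For $\re c_\alpha>0$ it converges in the domain $\sum_{\alpha\ge0}|\xi_\alpha|^{1/2}<1$,
locally uniformly in the variables and the parameters.
By Lemma 2.2 below, the numbers (1.2) lie in this domain.

\punkt{1.2. The ultra-beta-integral.}
To a step of rank $n$ we attach complex parameters
$A$, $B$, $s$, $s'$, $c_0,\dots,c_{n-1}$, $d_1,\dots,d_{n-1}$ and the weight
\begin{multline}
\fq=F_C(s,s';c;\xi)\,\frac{\Pi(x)^{c_0-1}\Delta(x)}{\Pi(1+x)^A}\cdot
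\frac{\prod_{k}(1+y_k)^{B-d_k}\prod_{k,\alpha}|y_k-\nu_\alpha|^{d_k-1}}
{\prod_{k<l}(y_l-y_k)^{d_k+d_l-1}}\times\\
\times
\frac{\prod_{\alpha}\nu_\alpha^{1-c_0-c_\alpha}(1+\nu_\alpha)^{A-B-c_\alpha}
\prod_{i,\alpha}|x_i-\nu_\alpha|^{c_\alpha-1}}
{\prod_{\alpha<\beta}(\nu_\beta-\nu_\alpha)^{c_\alpha+c_\beta-2}}.\tag{1.3}
\end{multline}
Here $\alpha,\beta,k,l$ range over $1,\dots,n-1$. Write
$\Sigma c=c_0+\dots+c_{n-1}$ and $\Sigma d=d_1+\dots+d_{n-1}$.
Call the parameters {\it admissible} if all the numbers
$$
c_\alpha,\qquad d_k,\qquad A-\Sigma c,\qquad A-s-s',\qquad B-\Sigma d
$$
have positive real parts. Put
\begin{equation}
\gamma=\prod_{\alpha=0}^{n-1}\Gamma(c_\alpha)\prod_{k=1}^{n-1}\Gamma(d_k)\cdot
\frac{\Gamma(A-\Sigma c)\,\Gamma(A-s-s')\,\Gamma(B-\Sigma d)}
{\Gamma(A-s)\,\Gamma(A-s')\,\Gamma(B)}.\tag{1.4}
\end{equation}
For $n=1$ the parameter $B$ plays no role.

\stat{Theorem 1.1.} {\it For each rank $j=1,\dots,n$ choose its own admissible parameters,
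and let $\fq_j$, $\gamma_j$ be the corresponding expressions {\rm(1.3), (1.4)}. Then
\begin{equation}
\int_{\cH_n}\prod_{j=1}^n\fq_j\bigl(x^{(j)},\nu^{(j)},x^{(j-1)}\bigr)\,dx^{(j)}d\nu^{(j)}
=\prod_{j=1}^n\gamma_j ,\tag{1.5}
\end{equation}
and the integral converges absolutely.}

\smallskip

The integral (1.7) of \cite{N3}, with all its parameters, is a limit case of (1.5); see 2.3.

\punkt{1.3. Natural measures on $\cH_n$.}
Let $\re a>-1$, $\re\theta>0$, $b\in\C$. Put
$$
\rho_j=\tfrac12(a+b+1)+(j-1)\theta,\qquad
w_n(x)=\Pi(x)^a\,\Pi(1+x)^b\,\Delta(x)^{2\theta}.
$$
For a fixed row $x$, define a measure on the pairs $(\nu,y)$ satisfying (1.1) by
\begin{equation}
\Lambda=C_n\,
\frac{\Delta(y)\,\Pi(y)^a\prod_{i,\alpha}|x_i-\nu_\alpha|^{\theta-1}
\prod_{k,\alpha}|y_k-\nu_\alpha|^{\theta-1}}
{\Delta(x)^{2\theta-1}\,\Delta(\nu)^{2\theta-2}\,\Pi(\nu)^{a+\theta}}\,d\nu\,dy,
\tag{1.6}
\end{equation}
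where
$$
C_n=\frac{\Gamma(n\theta)\,\Gamma(a+1+(n-1)\theta)}{\Gamma(\theta)^{2n-1}\,\Gamma(a+1)}.
$$
Its total mass is $1$. This follows by applying the Dixon--Anderson integral
\cite[Lemma 2.7]{N3} first in $y$ and then in $\nu$.
For $\lambda,\ell\in\C$ put
\begin{equation}
\cK_{\lambda,\ell}=
\frac{\eta_*^{\,b}\,X_*^{-\rho_1-\lambda}}{\Pi(1+\nu)^{\theta}}\,
F_C\bigl(\rho_1+\lambda+\tfrac\ell2,\ \rho_1+\lambda-b-\tfrac\ell2;\
a+1,\theta,\dots,\theta;\ \xi\bigr)\,\Lambda .\tag{1.7}
\end{equation}
A superscript $(j)$ indicates that $\Lambda$ or $\cK$ is taken for the step of rank $j$
of a half-triangle.

\stat{Corollary 1.2.} {\it Let $\re(\sigma_j-\rho_n\pm\lambda_j)>0$ for $j=1,\dots,n$.
Put $\sigma_{n+1}=0$ and $\hat\sigma_j=\sigma_j-(n-j)\theta$. Then}
\begin{multline}
\int_{\cH_n} w_n(x^{(n)})\,dx^{(n)}
\prod_{j=1}^n\Pi(1+x^{(j)})^{\sigma_{j+1}-\sigma_j}\,\cK^{(j)}_{\lambda_j,\ell_j}=\\
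=\prod_{j=1}^n\frac{\Gamma(j\theta)\,\Gamma(a+1+(j-1)\theta)}{\Gamma(\theta)}\cdot
\frac{\Gamma(\sigma_j-\rho_n+\lambda_j)\,\Gamma(\sigma_j-\rho_n-\lambda_j)}
{\Gamma(\hat\sigma_j+\ell_j/2)\,\Gamma(\hat\sigma_j-b-\ell_j/2)} .\tag{1.8}
\end{multline}

\punkt{1.4. Heckman--Opdam functions.}
Let $F_\lambda$, $\lambda\in\C^n$, be the hypergeometric function \cite{HS}, \cite{Op}
of the root system $BC_n$ with the multiplicities
$$
k=(a-b,\ b+\tfrac12,\ \theta)\quad\text{on the roots}\quad e_i,\ 2e_i,\ e_j\pm e_i .
$$
We write its argument $t$ in the variables $x_i=\sinh^2(t_i/2)$.
The weighted half-sum of positive roots is $\rho=(\rho_1,\dots,\rho_n)$.
For $n=1$ we have $F_\lambda(x)={}_2F_1(\rho_1+\lambda,\rho_1-\lambda;a+1;-x)$,
and for $n=0$ we put $F=1$. Outside the region $k\ge0$, the function $F_\lambda$ is defined by
meromorphic continuation in $k$.

\stat{Theorem 1.3.} {\it Let $\re a>-1$, $\re\theta>0$, $b\in\C$, $\lambda\in\C^n$, and
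$0<x_1<\dots<x_n$. Then
\begin{equation}
F_{\lambda_1,\dots,\lambda_n}(x)=
\int F_{\lambda_1,\dots,\lambda_{n-1}}(y)\;\cK_{\lambda_n,0}(x;d\nu\,dy).\tag{1.9}
\end{equation}
Hence $F_\lambda(x)$ is the integral of $\prod_{j=1}^n\cK^{(j)}_{\lambda_j,0}$
over all half-triangles with last row $x$.}

\smallskip

For $k\ge0$ and $\lambda_j\ge0$ the integrand is positive.
For $n=1$ formula (1.9) is Pfaff's transformation, so a non-elementary factor in (1.7)
cannot be avoided. If all the $\sigma_j$ equal $\sigma$ and all $\ell_j=0$, then by Theorem 1.3
the integral (1.8) is $\int F_\lambda(x)\Pi(1+x)^{-\sigma}w_n(x)\,dx$.
This integral was evaluated by Zhang \cite{Zh}; for $\lambda=\rho$ it is the Selberg integral.

\punkt{1.5. Matrix integrals.}
The seven series $G/K$ are realized as balls $\|Z\|<1$ in the following spaces of matrices.
Here $n'\ge n$ and $\varepsilon\in\{0,1\}$.
$$
\begin{array}{l|l|c|c|c}
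G&Z&\theta&a&b\\ \hline
{\rm O}(n,n')&\text{real, } n\times n'&1/2&(n'-n-1)/2&-1/2\\
{\rm U}(n,n')&\text{complex, } n\times n'&1&n'-n&0\\
{\rm Sp}(n,n')&\text{quaternionic, } n\times n'&2&2(n'-n)+1&1\\
{\rm Sp}(2n,\R)&\text{complex symmetric}&1/2&0&0\\
{\rm Sp}(2n,\C)&\text{quaternionic anti-Hermitian}&1&1/2&1/2\\
{\rm O}(2n+\varepsilon,\C)&\text{real skew-symmetric}&1&\varepsilon-1/2&-1/2\\
{\rm SO}^*(4n+2\varepsilon)&\text{complex skew-symmetric}&2&2\varepsilon&0
\end{array}
$$
In the last two series the singular values occur in pairs. There we count each pair once,
``$\det$'' means the square root of the determinant, and ``a row'' or ``a column''
means a pair of them.

We use the wedge models of \cite[\S\S2--3]{N1}. A point of $G/K$ is a matrix $R$ with
$R+R^*>0$, related to $Z$ by the Cayley transform $1+R=2(1+Z)^{-1}$.
(Before the transform, $Z$ is bordered by zeros where necessary, and in the last three series
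it is multiplied by a fixed block diagonal unitary matrix.)
Deleting the last $n-j$ rows and columns of $R$ gives a point $R_j$ of the space of rank $j$
of the same series. Let $x^{(j)}$ be its radial coordinates: $x_i^{(j)}=\sinh^2(t_i/2)$, where
$\tanh(t_i/2)$ are the singular values of the corresponding point of the ball. Put
$$
T_j=\det\tfrac12(R_j+R_j^*),\qquad D_j=\det\tfrac12(1+R_j),\qquad T_0=D_0=1,
$$
$$
h_j=T_j/T_{j-1},\qquad \chi_j^\ell=\exp\{-i\ell\arg(D_j/D_{j-1})\}.
$$
The argument is continuous and vanishes at $R=1$. We allow arbitrary $\ell_j\in\C$ in the three
series of complex matrices, and take $\ell_j=0$ in the other four.
Let $d\mu$ be the $G$-invariant measure.

\stat{Theorem 1.4.} {\it For each of the seven series, the image of the measure
$$\prod_{j=1}^n h_j^{\lambda_j+\rho_j}\chi_j^{\ell_j}\,d\mu$$
under the map $R\mapsto(x^{(1)},\dots,x^{(n)})$ is obtained from
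$$
{\rm const}\cdot w_n(x^{(n)})\,dx^{(n)}\prod_{j=1}^n\cK^{(j)}_{\lambda_j,\ell_j}
$$
by integrating out the rows $\nu^{(j)}$. The constant depends only on the normalization of $d\mu$.}

\smallskip

Up to powers of $2$, the beta-integrals of \cite[0.2--0.5]{N1} are
\begin{equation}
\int_{G/K}\prod_{j=1}^n\Bigl(\frac{T_j}{T_{j-1}}\Bigr)^{l_j}
\Bigl(\frac{D_j}{D_{j-1}}\Bigr)^{-\sigma_j-\ell_j/2}
\Bigl(\frac{\overline D_j}{\overline D_{j-1}}\Bigr)^{-\sigma_j+\ell_j/2}d\mu .\tag{1.10}
\end{equation}
By \cite[Lemma 2.4]{N1}, $|D_j|^2=T_j\,\Pi(1+x^{(j)})$. So the integrand equals
$$\prod_j h_j^{l_j-\sigma_j}\chi_j^{\ell_j}\,\Pi(1+x^{(j)})^{\sigma_{j+1}-\sigma_j}.$$
Theorem 1.4 thus turns (1.10) into (1.8), with $\lambda_j=l_j-\sigma_j-\rho_j$.

\punkt{1.6. Projective systems of measures.}
For every rank $j=1,2,\dots$ choose real admissible parameters with $s,s'\ge0$.
By Theorem 1.1, $\varkappa_n=\prod_{j\le n}\gamma_j^{-1}\fq_j\,dx^{(j)}d\nu^{(j)}$
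is a probability measure on $\cH_n$.

\stat{Theorem 1.5.} a) {\it Erasing the last two rows maps $\varkappa_{n+1}$ to $\varkappa_n$.
Hence the $\varkappa_n$ define a probability measure on infinite half-triangles.}

b) {\it Let $a>-1$, $\theta>0$, $A_1>a+1$. In rank $j$ take
$$
s=s'=0,\quad c=(a+1,\theta,\dots,\theta),\quad d_k=\theta,\quad
A=A_j:=A_1+2(j-1)\theta,\quad B=A_j-\theta .
$$
Then
\begin{equation}
\varkappa_n={\rm const}\cdot
\frac{\Pi(x^{(n)})^a\,\Delta(x^{(n)})^{2\theta}}{\Pi(1+x^{(n)})^{A_n}}\,dx^{(n)}
\prod_{j=1}^n\Lambda^{(j)}.\tag{1.11}
\end{equation}
Let $a$, $\theta$ be taken from the table. Equip the whole linear space of matrices $Z$ with the
Hua--Pickrell measure ${\rm const}\cdot\det(1+ZZ^*)^{-A_n}dZ$, and let $Z_j$ be obtained by
deleting the last $n-j$ rows and columns of $Z$. Then the squared singular values of
$Z_1,\dots,Z_n$ are jointly distributed as the rows $x^{(1)},\dots,x^{(n)}$ under $\varkappa_n$.}

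\smallskip

These linear spaces are charts on the compact dual symmetric spaces: the three series of
Grassmannians, ${\rm Sp}(n)/{\rm U}(n)$, ${\rm Sp}(n)$, ${\rm SO}(m)$, and ${\rm SO}(2m)/{\rm U}(m)$.

\punkt{1.7. Further structure of the paper.}
In \S2 we prove Theorem 1.1 and Corollary 1.2. In \S3 we show that the right side of (1.9)
is an eigenfunction of the radial Laplacian. In \S4 we identify it by its growth,
which proves Theorem 1.3. The matrix statements are proved in \S5.

\sect{\S\,2. Changes of variables and big integrals}

\punkt{2.1. Basic lemmas.}

\stat{Lemma 2.1.} {\it Fix $-1<p_1<\dots<p_r$. For $p_1<u_1<p_2<\dots<p_r<u_r$ define
$\zeta_1,\dots,\zeta_r$ by
\begin{equation}
\frac{\prod_i(z-u_i)}{(z+1)\prod_k(z-p_k)}=\frac{1+\sum_k\zeta_k}{z+1}-\sum_k\frac{\zeta_k}{z-p_k}.
\tag{2.1}
\end{equation}
Then $u\mapsto\zeta$ is a bijection onto $(0,\infty)^r$, and}
$$
1+\sum_k\zeta_k=\frac{\Pi(1+u)}{\Pi(1+p)},\qquad
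d\zeta=\frac{\Delta(u)}{\Delta(p)\,\Pi(1+p)}\,du .
$$

{\sc Proof.} The left side of (2.1) behaves as $1/z$ at infinity, so it has an expansion of the
stated form. Its residues give the formula for $1+\sum\zeta_k$ and
$$
\zeta_k=\frac{\prod_i|u_i-p_k|}{(1+p_k)\prod_{l\ne k}|p_k-p_l|}>0 .
$$
Conversely, if all $\zeta_k>0$, then the right side of (2.1) changes sign in each of the intervals
$(p_1,p_2),\dots,(p_r,\infty)$; this recovers $u$.
Finally, $\partial\zeta_k/\partial u_i=\zeta_k/(u_i-p_k)$, and Cauchy's determinant gives the Jacobian.
\fin

\stat{Lemma 2.2.} {\it For every step,
$$
v_*=1+\sum_{\alpha\ge0}v_\alpha,\qquad \eta_*=\sum_{\alpha\ge0}\eta_\alpha,\qquad
X_\alpha=-\frac{P(\nu_\alpha)Q(\nu_\alpha)}{N'(\nu_\alpha)^2}\quad(\alpha\in I).
$$
Moreover, $v_*$ and $1/\eta_*$ lie in $[1,1+x_n]$, and}
$\sum_{\alpha\ge0}\xi_\alpha^{1/2}\le\bigl(x_n/(1+x_n)\bigr)^{1/2}$.

\smallskip

{\sc Proof.} By (1.1), the residues of $P/N$ are $v_*$ at $-1$ and $-v_\alpha$ at the other poles.
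Those of $Q/N$ are $-\eta_*$ and $\eta_\alpha$. The sums of the residues are $1$ and $0$ respectively.
This proves the identities. The bounds for $v_*$ and $\eta_*$ follow from (1.1).
By the Cauchy--Schwarz inequality,
$(\sum\xi_\alpha^{1/2})^2\le(\sum v_\alpha/v_*)(\sum\eta_\alpha/\eta_*)=1-1/v_*$.
\fin

The lemma has the following consequence for the density $d\cK_{\lambda,\ell}/d\Lambda$.

\smallskip

$(*)$ {\it The density is bounded when $x_n$ is bounded, locally uniformly in the parameters.
It tends to $1$ uniformly as $x_n\to0$.}

\punkt{2.2. Deduction of Theorem 1.1.}
We show that for each fixed $y$
\begin{equation}
\int\fq\,dx\,d\nu=\gamma ,\tag{2.2}
\end{equation}
and that $\int|\fq|\,dx\,d\nu$ is bounded independently of $y$.
Then (1.5) follows by integrating successively over the steps of ranks $n,n-1,\dots,1$.

Apply Lemma 2.1 twice. For $u=x$ and $p=(\nu_0,\dots,\nu_{n-1})$ the new variables are
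$v_0,\dots,v_{n-1}$. For $u=\nu$ and $p=y$ we obtain variables $\zeta_k$ with $1+\sum\zeta_k=1/\eta_*$.
Collecting the factors, we find
\begin{equation}
\fq\,dx\,d\nu=F_C(s,s';c;\xi)\;v_*^{-A}\prod_{\alpha\ge0}v_\alpha^{c_\alpha-1}dv_\alpha\cdot
\eta_*^{\,B}\prod_k\zeta_k^{d_k-1}d\zeta_k .\tag{2.3}
\end{equation}
The numbers $\eta_\alpha$ depend only on $\nu$ and $y$. Expand $F_C$ and use the Dirichlet integral
$$
\int v_*^{-A-|m|}\prod_{\alpha\ge0} v_\alpha^{c_\alpha+m_\alpha-1}dv_\alpha=
\frac{\Gamma(A-\Sigma c)\prod_\alpha\Gamma(c_\alpha+m_\alpha)}{\Gamma(A+|m|)} .
$$
The factors $(c_\alpha)_{m_\alpha}$ cancel. Since $\sum_{\alpha\ge0}\eta_\alpha/\eta_*=1$, we have
$$
\sum_{|m|=r}\ \prod_{\alpha\ge0}\frac{(\eta_\alpha/\eta_*)^{m_\alpha}}{m_\alpha!}=\frac1{r!}.
$$
Hence the integral in $v$ equals
$$
\frac{\Gamma(A-\Sigma c)\prod\Gamma(c_\alpha)}{\Gamma(A)}\;{}_2F_1(s,s';A;1)
=\frac{\Gamma(A-\Sigma c)\,\Gamma(A-s-s')\prod\Gamma(c_\alpha)}{\Gamma(A-s)\,\Gamma(A-s')}
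$$
by the Gauss sum. It does not depend on $\nu$. The remaining integral in $\zeta$ is
$\Gamma(B-\Sigma d)\prod\Gamma(d_k)/\Gamma(B)$, and (2.2) follows.

For absolute convergence, repeat the calculation with absolute values and use
$|(c_\alpha)_m|\ge(\re c_\alpha)_m$. The result is at most a constant times
$\sum_r|(s)_r(s')_r|/(r!\,(\re A)_r)$. This series converges because $\re(A-s-s')>0$.
\fin

Identity (2.2) also proves Theorem 1.5a).

\punkt{2.3. Degeneration to triangles.}
Put $s=0$ in every rank, divide (1.5) by all the $\Gamma(d_k)$, and let $d_k\to0^+$.
The measure $\zeta^{d-1}d\zeta/\Gamma(d)$ tends to the unit mass at $\zeta=0$.
So $\nu^{(j)}$ merges with $x^{(j-1)}$, and the half-triangle becomes a Rayleigh triangle.
By (2.3), we are left with the integral (1.7) of \cite{N3}. Its parameters
$\sigma_j$, $\tau_j$, $\theta_{(j-1)\alpha}$ are our $c_0$, $A$, $c_\alpha$ of rank $j$.

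\punkt{2.4. Deduction of Corollary 1.2.}
In rank $j$ take $c=(a+1,\theta,\dots,\theta)$, $d_k=\theta$, the values $s$, $s'$ occurring in (1.7),
and
$$
A=\sigma+\rho_1+\lambda-b,\qquad B=\sigma-\rho_1-\lambda .
$$
Comparing (1.3) with (1.7), we get
$$
\Pi(1+x)^{-\sigma}w_j(x)\,dx\;\cK_{\lambda,\ell}=
C_j\,\fq\,dx\,d\nu\cdot\Pi(1+y)^{\theta-\sigma}w_{j-1}(y)\,dy .
$$
Here $A-s-s'=B$, so two gamma factors in (1.4) cancel. Also
\begin{align*}
A-\Sigma c&=\sigma-\rho_j+\lambda,& A-s'&=\sigma+\ell/2,\\
B-\Sigma d&=\sigma-\rho_j-\lambda,& A-s&=\sigma-b-\ell/2 .
\end{align*}
Apply (2.2) for $j=n,\dots,1$. In rank $j$ we have $\sigma=\hat\sigma_j$, and
$\hat\sigma_j-\rho_j=\sigma_j-\rho_n$. This gives (1.8).
\fin

\sect{\S\,3. The differential equation}

\punkt{3.1. The radial Laplacian.}
Put $q(z)=z(1+z)$ and
$$
L=\sum_i q(x_i)\Bigl[\partial_i^2+\Bigl(\frac{a+1}{x_i}+\frac{b+1}{1+x_i}
+\sum_{j\ne i}\frac{2\theta}{x_i-x_j}\Bigr)\partial_i\Bigr]
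=\frac1{w_n}\sum_i\partial_i\,q(x_i)\,w_n\,\partial_i .
$$
We use the following standard properties of $F_\lambda$; see \cite{HS}, \cite{Op}, and
\cite[Corollary 3.4]{RKV} for (F3).

\smallskip

(F1) For $k\ge0$ the function $F_\lambda$ is real-analytic in $t$ and equals $1$ at $t=0$.
It is invariant under signed permutations of $\lambda$ and entire in $\lambda$.
It is meromorphic in $k$, with no poles at $k\ge0$.

(F2) $(L+\la\rho,\rho\ra)F_\lambda=\la\lambda,\lambda\ra F_\lambda$.

(F3) If $k\ge0$, $0\le\mu_1\le\dots\le\mu_n$, and $0\le t_1\le\dots\le t_n$, then
$|F_{\rho+\mu}|\le e^{\la\mu,t\ra}$.

(F4) Let $a,b>-1$ and $\theta>0$. The functions $F_{\rho+\mu}$ with integer
$0\le\mu_1\le\dots\le\mu_n$ (the Jacobi polynomials) form a basis of the symmetric polynomials in $x$.

\smallskip

Let $M=w_n(x)\prod q(x_i)^{1/2}$, and let $\nabla^2$ be the Laplacian in $t$.
By \cite[Theorem 2.1.1]{HS},
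\begin{equation}
M^{1/2}\bigl(L+\la\rho,\rho\ra\bigr)M^{-1/2}=\nabla^2-V,\tag{3.1}
\end{equation}
where
$$
V=\sum_i\Bigl(\frac{a^2-\frac14}{4x_i}-\frac{b^2-\frac14}{4(1+x_i)}\Bigr)
+\sum_{i<j}\sum_\pm\frac{\theta(\theta-1)}{2\sinh^2\frac12(t_j\pm t_i)} .
$$
Denote by a tilde the substitution $(a,b,\theta)\mapsto(-a,-b,1-\theta)$. It does not change $V$. Hence
\begin{equation}
\wt L+\la\wt\rho,\wt\rho\ra=g\,\bigl(L+\la\rho,\rho\ra\bigr)\,g^{-1},\qquad
g=\Pi(x)^a\Pi(1+x)^b\Delta(x)^{2\theta-1}.\tag{3.2}
\end{equation}
Note that $\wt w_n\,g=\Delta$.

\punkt{3.2. The kernel identity.}
Let $s=\rho_1+\lambda_n$. Put $\epsilon_*=-b$, $\epsilon_0=-a$, and
$\epsilon_\alpha=\wt\theta=1-\theta$ for $\alpha\ge1$. Define
\begin{gather*}
\Psi=X_*^{-s}F_C(s,s-b;a+1,\theta,\dots,\theta;\xi)\prod_{\alpha\in I}X_\alpha^{-\epsilon_\alpha},\\
W=\Delta(\nu)^{2\theta-2}\,\Pi(\nu)^{a+\theta-2}\,\Pi(1+\nu)^{b+\theta-2}.
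\end{gather*}
Substituting (1.2), we see that
\begin{equation}
g(x)\,\cK_{\lambda_n,0}=C_n\,W\,\Psi\,\Delta(y)\,d\nu\,dy .\tag{3.3}
\end{equation}

Regard $\Psi$ for a moment as a function of independent variables $X_\alpha$, $\alpha\in I$, and let
$\vartheta_\alpha=X_\alpha\,\partial/\partial X_\alpha$. It is a series of monomials of total degree
$$\delta=a+b+(n-1)(\theta-1)-s=-\wt\rho_n-\lambda_n.$$
It satisfies the equations
\begin{equation}
\vartheta_\alpha(\vartheta_\alpha+\epsilon_\alpha)\Psi=X_\alpha\Psi_1\qquad(\alpha\in I),\tag{3.4}
\end{equation}
with one and the same $\Psi_1$ for all $\alpha$. Indeed, let $u_m$ be the coefficients of $F_C$,
let $c_\alpha=1-\epsilon_\alpha$, and let $1_\alpha$ be the unit multi-index.
Then (3.4) is the recurrence
$$(m_\alpha+1)(m_\alpha+c_\alpha)\,u_{m+1_\alpha}=(s+|m|)(s-b+|m|)\,u_m .$$
Finally, put
$$S_\pm=P'/P\pm Q'/Q,\qquad U=qS_- .$$

\stat{Lemma 3.1.} {\it On the set {\rm(1.1)},}
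\begin{equation}
W\bigl(\wt L_x-\wt L_y+\wt\rho_n^{\,2}-\lambda_n^2\bigr)\Psi=
\sum_{\alpha=1}^{n-1}\frac{\partial}{\partial\nu_\alpha}
\bigl(W\,U(\nu_\alpha)\,\vartheta_\alpha\Psi\bigr).\tag{3.5}
\end{equation}

{\sc Proof.} We first apply both sides to a single monomial $\psi=\prod_{\alpha\in I}X_\alpha^{p_\alpha}$
with $\sum p_\alpha=\delta$. Put
$$
\cA(z)=\sum_{\alpha\in I}\frac{p_\alpha}{z-\nu_\alpha},\qquad
\cD(z)=\frac{1-a}z+\frac{1-b}{1+z},
$$
$$
\cA_\alpha=\sum_{\beta\in I\setminus\{\alpha\}}\frac{p_\beta}{\nu_\alpha-\nu_\beta},\qquad
H_\alpha=\sum_{\beta\in I\setminus\{\alpha\}}\frac1{\nu_\alpha-\nu_\beta}.
$$
If $u$ is any of the variables $x_i$, $y_k$, then $\partial_u\psi=\cA(u)\psi$.
In a term with index $\alpha$ below, the functions $U$, $U'$, $S_+$, $\cD$, $q'/q$ are evaluated at $\nu_\alpha$.

{\it One-variable terms.} Their contribution to $\psi^{-1}(\wt L_x-\wt L_y)\psi$ is
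$\sum_i\phi(x_i)-\sum_k\phi(y_k)$, where $\phi=q\,(\cA^2+\cA'+\cD\cA)$.
We have $\phi(\infty)=\delta(\delta+1-a-b)$, and $S_-\sim1/z$ at infinity.
By the residue theorem for $\phi S_-$, the contribution equals
\begin{multline}
\delta(\delta+1-a-b)-\sum_{\alpha=*,0}p_\alpha(p_\alpha+\epsilon_\alpha)U'-\\
-\sum_{\alpha\ge1}\bigl[p_\alpha(p_\alpha-1)U'+p_\alpha U\,(2\cA_\alpha+\cD)\bigr].\tag{3.6}
\end{multline}
Here we used $U(0)=U(-1)=0$.

{\it Pair terms.} We have
$$(q\cA)(z)=\delta z+{\rm const}+\sum_{\alpha\ge1}\frac{q(\nu_\alpha)p_\alpha}{z-\nu_\alpha}.$$
Therefore the pair terms of $\wt L_x$ contribute
$$
2\wt\theta\sum_{i<j}\frac{(q\cA)(x_i)-(q\cA)(x_j)}{x_i-x_j}
=\wt\theta\,n(n-1)\delta-\wt\theta\sum_{\alpha\ge1}q(\nu_\alpha)\,p_\alpha\,
\frac{P''(\nu_\alpha)}{P(\nu_\alpha)} .
$$
Subtract the same expression for $y$, and use $P''/P-Q''/Q=S_-'+S_-S_+$. We obtain
\begin{equation}
2\wt\theta(n-1)\delta-\wt\theta\sum_{\alpha\ge1}p_\alpha\bigl[U'+U\,(S_+-q'/q)\bigr].\tag{3.7}
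\end{equation}
The first terms of (3.6) and (3.7) add up to $\delta(\delta+2\wt\rho_n)=\lambda_n^2-\wt\rho_n^{\,2}$.

{\it The divergence.} For $\alpha\ge1$,
$$
\partial_{\nu_\alpha}\log\psi=p_\alpha S_+-2p_\alpha H_\alpha-2\cA_\alpha,\qquad
\partial_{\nu_\alpha}\log W=-2\wt\theta H_\alpha+\wt\theta\,q'/q-\cD .
$$
So the $\alpha$-th term on the right of (3.5), divided by $W\psi$, is
\begin{equation}
p_\alpha U'+p_\alpha U\bigl[p_\alpha S_+-2(p_\alpha+\wt\theta)H_\alpha-2\cA_\alpha
+\wt\theta\,q'/q-\cD\bigr].\tag{3.8}
\end{equation}

Combine (3.6)--(3.8). The terms with $\cA_\alpha$, $\cD$, $q'/q$ cancel.
For the monomial $\psi$, the right side of (3.5) minus the left side equals
$$
W\sum_{\alpha\in I}r_\alpha\,p_\alpha(p_\alpha+\epsilon_\alpha)\,\psi,\qquad
r_\alpha=U'+U\,(S_+-2H_\alpha).
$$
The series $\Psi$ can be differentiated termwise. By (3.4), the same difference for $\Psi$ is
$W\Psi_1\sum_{\alpha\in I}r_\alpha X_\alpha$. By Lemma 2.2,
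$$
r_\alpha X_\alpha=-\res_{z=\nu_\alpha}\frac{UPQ}{N^2}.
$$
Now $UPQ=q\,(P'Q-PQ')$ is a polynomial of degree $2n$, while $N^2$ has degree $2n+2$.
Hence the sum of the residues is zero.
\fin

\punkt{3.3. Integration of the identity.}
From here until 4.3, the parameters are real and satisfy
\begin{equation}
a>b>\tfrac12,\qquad a>3,\qquad\theta>4 .\tag{3.9}
\end{equation}
Then $k>0$ and $V\ge0$. Put $f=F_{\lambda_1,\dots,\lambda_{n-1}}$, and denote the right side of (1.9)
by $\cG(x)$.

\stat{Lemma 3.2.} {\it In the domain $0<x_1<\dots<x_n$, the function $\cG$ is of class $C^2$ and}
$(L+\la\rho,\rho\ra)\cG=\la\lambda,\lambda\ra\cG$.

\smallskip

{\sc Proof.} Let $x$ range over a compact subset of the domain. Let $d$ be the least of the numbers
$y_1$, $|x_i-\nu_\alpha|$, $|y_k-\nu_\alpha|$. We claim that
$W\Psi=O(d^{\,\kappa})$, where $\kappa=\min(a,\theta-1)>3$.

By (3.3), (1.6) and (1.7), the only denominators that can be small are the factors
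$(\nu_{\alpha+1}-\nu_\alpha)^{2\theta-2}$. The two points $u=x_{\alpha+1}$ and $u=y_{\alpha+1}$ lie
between $\nu_\alpha$ and $\nu_{\alpha+1}$, and for each of them
$$
\frac{(u-\nu_\alpha)(\nu_{\alpha+1}-u)}{\nu_{\alpha+1}-\nu_\alpha}
\le\min(u-\nu_\alpha,\ \nu_{\alpha+1}-u).
$$
The factor $F_C$ is bounded by Lemma 2.2. This proves the claim.

The $X_\alpha$ are products of powers of linear functions whose moduli are at least $d$ or are bounded below.
The derivatives of $F_C$ with respect to the $\log\xi_\alpha$ are bounded.
So the derivatives of $W\Psi$ of order $r\le2$ are $O(d^{\,\kappa-r})$.
Hence $W\Psi$, extended by zero outside the set (1.1), is of class $C^2$, and we may differentiate (3.3) under
the integral sign. Moreover, $U(\nu_\alpha)$ and the first derivatives of $\log g(y)$ and of $f(y)$
are $O(1/d)$. So the integrations by parts below produce no boundary terms.

Multiply (3.5) by $\Delta(y)f(y)=\wt w_{n-1}(y)\,g(y)f(y)$ and integrate in $\nu$ and $y$.
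The right side gives zero. The operator $\wt L_y$ is symmetric with respect to $\wt w_{n-1}\,dy$,
so it can be moved onto $gf$. By (3.2) and (F2) in rank $n-1$, it multiplies $gf$ by
$\sum_{j<n}(\lambda_j^2-\wt\rho_j^{\,2})$. Therefore
$$
\bigl(\wt L_x+\la\wt\rho,\wt\rho\ra\bigr)(g\cG)=\la\lambda,\lambda\ra\,g\cG .
$$
It remains to apply (3.2) in rank $n$.
\fin

\sect{\S\,4. Identification with the Heckman--Opdam function}

A single second-order equation does not characterize $F_\lambda$.
We show that it does so when combined with a sharp bound on the growth.

\punkt{4.1. A uniqueness lemma.}

\stat{Lemma 4.1.} {\it Let $\Omega\subset\R^n$ be open, let $V\ge0$ be continuous on $\Omega$, and let
$\omega\in\R^n$. Consider the real functions $\psi\in C^2(\Omega)\cap C(\overline\Omega)$ such that
$$
\nabla^2\psi=(V+\la\omega,\omega\ra)\psi,\qquad\psi|_{\partial\Omega}=0,\qquad
\psi(t)=O(e^{\la\omega,t\ra}).
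$$
They form a space of dimension at most $1$.}

\smallskip

{\sc Proof.} Put $\phi=e^{-\la\omega,t\ra}\psi$, and extend $\phi$ by zero to $\R^n$.
This function is bounded, and $(\nabla^2+2\partial_\omega)\phi=V\phi$ in $\Omega$.
Let $B_r$, $r\ge0$, be the Brownian motion with drift in $\R^n$ generated by $\nabla^2+2\partial_\omega$.
Put $Y=\limsup_{r\to\infty}\phi(B_r)$.

The bounded function $u(t)=\mathbb E_tY$ satisfies $u(t)=\mathbb E_t\,u(B_r)$ for all $r$.
For two starting points, the total variation distance between the laws of $B_r$ tends to $0$ as
$r\to\infty$. Hence $u$ is a constant $c(\phi)$. The conditional expectation of $Y$ given the path up to time $r$
is $u(B_r)=c(\phi)$. Therefore $Y=c(\phi)$ almost surely, for every starting point.

Let $\tau$ be the exit time from $\Omega$. By It\^o's formula and the condition $V\ge0$, the process
$$
\phi(B_{r\wedge\tau})\exp\Bigl\{-\int_0^{r\wedge\tau}V(B_{r'})\,dr'\Bigr\}
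$$
is a bounded martingale, so it converges. Its limit is $0$ if $\tau<\infty$ or if the integral diverges.
Otherwise $\phi(B_r)$ converges, necessarily to $Y=c(\phi)$. Thus
$$
\phi(t)=c(\phi)\cdot\mathbb E_t\Bigl[\mathbf 1_{\tau=\infty}
\exp\Bigl\{-\int_0^\infty V(B_r)\,dr\Bigr\}\Bigr].
$$
The last factor does not depend on $\phi$.
\fin

\punkt{4.2. The growth estimate.}
Take $0<\mu_1<\dots<\mu_n$ and put
\begin{equation}
\lambda_k=\rho_{k+1}+\mu_{k+1}\quad(k<n),\qquad\lambda_n=-\rho_1-\mu_1 .\tag{4.1}
\end{equation}
Such $\lambda$ fill an open subset of $\R^n$. By (F1), $F_\lambda=F_{\rho+\mu}$.

\stat{Lemma 4.2.} {\it Under the conditions {\rm(3.9)} and {\rm(4.1)}, we have
$|\cG(x)|\le C\prod_j(1+x_j)^{\mu_j}$, with $C$ independent of $x$.}

\smallskip

{\sc Proof.} Here $s=-\mu_1$ and $s'=-\mu_1-b$. All $c_\alpha\ge\frac12$, so
$m!\,(c_\alpha)_m\ge(2m)!/4^m$. Hence
$$
\sum_{|m|=r}\prod_{\alpha\ge0}\frac{\xi_\alpha^{m_\alpha}}{m_\alpha!\,(c_\alpha)_{m_\alpha}}
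\le\frac{4^r\bigl(\sum_{\alpha\ge0}\xi_\alpha^{1/2}\bigr)^{2r}}{(2r)!}\le\frac1{r!\,(\frac12)_r}.
$$
Since $s+s'<\frac12$, the series $\sum_r|(s)_r(s')_r|/(r!\,(\frac12)_r)$ converges.
So $F_C$ is bounded uniformly over all steps.

For $t\ge0$ we have $\frac14e^t\le1+\sinh^2(t/2)\le e^t$. Also $\lambda_k-\rho_k=\mu_{k+1}+\theta$. Thus (F3) gives
$$|f(y)|\le C\prod_k(1+y_k)^{\mu_{k+1}+\theta}.$$
Now use $\eta_*\le1$ and $y_k<\nu_k<x_{k+1}$:
\begin{align*}
\Bigl|f(y)\frac{d\cK_{\lambda_n,0}}{d\Lambda}\Bigr|
&\le C\,v_*^{\mu_1}\prod_k(1+\nu_k)^{\mu_{k+1}}\\
&=C\,\Pi(1+x)^{\mu_1}\prod_k(1+\nu_k)^{\mu_{k+1}-\mu_1}
\le C\prod_j(1+x_j)^{\mu_j}.
\end{align*}
Since $\Lambda$ is a probability measure, the lemma follows.
\fin

\punkt{4.3. Deduction of Theorem 1.3.}
Assume (3.9) and (4.1). Let $\Omega$ be the chamber $0<t_1<\dots<t_n$, and let $\omega=\rho+\mu$.
The function $M^{1/2}$ vanishes on $\partial\Omega$ and is $O(e^{\la\rho,t\ra})$.
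By (3.1) and Lemmas 3.2 and 4.2, the function $M^{1/2}\cG$ satisfies the conditions of Lemma 4.1.
By (F2) and (F3), so does $M^{1/2}F_\lambda$. Hence $\cG$ is a multiple of $F_\lambda$.
By $(*)$, both functions tend to $1$ as $x\to0$. Therefore $\cG=F_\lambda$.

Both sides of (1.9) are entire in $\lambda$, so (1.9) holds for all $\lambda$ under the condition (3.9).
Iterating, we represent $F_\lambda(x)$ as the integral of $\prod_j\cK^{(j)}_{\lambda_j,0}$.

For complex parameters, $|\Lambda|$ is a constant multiple of the probability measure (1.6) with
the parameters $\re a$, $\re\theta$. By $(*)$ and Morera's theorem, the integral of
$\prod_j\cK^{(j)}_{\lambda_j,0}$ is holomorphic for $\re a>-1$, $\re\theta>0$, $b\in\C$.
It coincides with $F_\lambda(x)$ on the real open set (3.9), hence everywhere in this domain.
Formula (1.9) now follows from Fubini's theorem.
\fin

\sect{\S\,5. Maps from matrices to half-triangles}

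\punkt{5.1. Spherical functions.}
The restricted roots $e_i$, $2e_i$, $e_j\pm e_i$ of the groups in the table have the multiplicities
$2(a-b)$, $2b+1$, $2\theta$. The radial part of $d\mu$ is ${\rm const}\cdot w_n(x)\,dx$.

The minimal parabolic subgroup acts on the wedge by affine maps, and the numbers $\log h_j$ are the
Iwasawa coordinates \cite[2.8, 3.2]{N1}. Put $E_j=h_j^{\lambda_j+\rho_j}\chi_j^{\ell_j}$.
If all the $\ell_j$ equal one real number $\ell$, and $R$ has radial coordinates $x$, then
\begin{equation}
\int_K\prod_{j=1}^nE_j(kR)\,dk=\Pi(1+x)^{\ell/2}F_\lambda^{[b+\ell]}(x)=:\varphi_\lambda(x).\tag{5.1}
\end{equation}
The superscript indicates that $b$ is replaced by $b+\ell$.

For $\ell=0$ this is Harish-Chandra's formula for the spherical function.
For ${\rm O}(n,n)$ and ${\rm O}(2n,\C)$ we average over the full disconnected group $K$.
This symmetrizes the function of type $D_n$ under all sign changes, which gives the function of type $BC_n$
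with $k=(0,0,\theta)$.

For $\ell\ne0$ the space is Hermitian and $b=0$. The complex Jacobian of the Cayley transform is a constant times a power
of $D_n$, and the solvable Iwasawa subgroup acts on the wedge with positive Jacobians.
So $\prod_j\chi_j^\ell=e^{-i\ell\arg D_n}$ is the factor of automorphy of a homogeneous line bundle, and the
left side of (5.1) is the spherical function of a one-dimensional $K$-type.
Its expression (5.1) through the hypergeometric function is due to Heckman
\cite[Theorem 5.2.2]{HS} and Shimeno \cite{Sh1}; the latter paper treats all real $\ell$.

\punkt{5.2. Proof of Theorem 1.4.}
Let $G'\subset G$ be the group of rank $n-1$ of the same series, and let $K'=K\cap G'$.
The map $\pi:R\mapsto R_{n-1}$ is the horospherical projection onto $G'/K'$.
Since $G'$ lies in the Levi factor of the corresponding maximal parabolic subgroup,
$\pi$ commutes with $K'$ and $h_n$ is $K'$-invariant.
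The function $\chi_n$ is $K'$-invariant too. Indeed, $D_{n-1}/D_n$ is the last diagonal minor of
$2(1+R)^{-1}=1+Z$, and $K'$ does not change this minor. The functions $E_j$ with $j<n$ factor through $\pi$.

Fix $R$ with radial coordinates $0<x_1<\dots<x_n$. Let $\cK'(x;dy)$ be the image of the measure
$E_n(kR)\,dk$ under the map that sends $k$ to the radial coordinates of $\pi(kR)$.
Let $f$ be a continuous function on $G'/K'$, and let $\bar f(y)$ be its average over $K'$.
Replacing $k$ by $k'k$ and averaging over $k'\in K'$, we get
\begin{equation}
\int_KE_n(kR)\,f(\pi(kR))\,dk=\int\bar f(y)\,\cK'(x;dy).\tag{5.2}
\end{equation}
Let $\ell_n=\ell\ge0$, and take $f=\prod_{j<n}E_j$ with all $\ell_j=\ell$. By (5.1),
\begin{equation}
\int\varphi_{\lambda_1,\dots,\lambda_{n-1}}(y)\,\cK'(x;dy)=\varphi_{\lambda_1,\dots,\lambda_n}(x)
\tag{5.3}
\end{equation}
for all $\lambda_1,\dots,\lambda_{n-1}$. On the other hand, (1.7) shows that
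$$
\cK_{\lambda,\ell}=\Pi(1+x)^{\ell/2}\;\cK^{[b+\ell]}_{\lambda,0}\;\Pi(1+y)^{-\ell/2}.
$$
So by Theorem 1.3 the $y$-marginal of $\cK_{\lambda_n,\ell}$ also satisfies (5.3).

Both measures have compact support in the closed chamber. By (F4), they give the same integral to
$\Pi(1+y)^{\ell/2}$ times any symmetric polynomial. By the Stone--Weierstrass theorem they coincide.
In the Hermitian case both are entire in $\ell$, so they coincide for all $\ell\in\C$.

Now apply (5.2) successively in the ranks $n,n-1,\dots,1$ to the product of $\prod_jE_j$ and a
continuous function of $x^{(1)},\dots,x^{(n)}$ with compact support.
Then integrate against $w_n(x)\,dx$. This proves the theorem.
\fin

\punkt{5.3. Proof of Theorem 1.5b).}
The parameters are admissible. Indeed, in rank $j$ we have
$A-\Sigma c=A_1-a-1+(j-1)\theta>0$, and for $j\ge2$ we have $B-\Sigma d=A_1+(j-2)\theta>0$.
In the product $\prod\fq_j$, all the powers of $1+\nu_\alpha^{(j)}$ cancel, and so do the powers of
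$1+x_i^{(j)}$ with $j<n$. What remains is (1.11).

Next, apply Theorem 1.4 with $\ell_j=0$ to the points $\varepsilon Z$ of the ball, divide all the rows by
$\varepsilon^2$, and let $\varepsilon\to0$. We have $R=1-2\varepsilon Z+O(\varepsilon^2)$.
Hence $h_j\to1$, and $\varepsilon^{-2}x^{(j)}$ tends to the row of squared singular values of $Z_j$,
locally uniformly in $Z$. The kernel $\Lambda$ commutes with dilations, and $d\cK/d\Lambda\to1$ by $(*)$.
So the image of the Lebesgue measure $dZ$ is obtained from
$$
{\rm const}\cdot\Pi(x^{(n)})^a\,\Delta(x^{(n)})^{2\theta}\,dx^{(n)}\prod_j\Lambda^{(j)}
$$
by integrating out the rows $\nu^{(j)}$. It remains to multiply by
$\det(1+ZZ^*)^{-A_n}=\Pi(1+x^{(n)})^{-A_n}$.
\fin

\end{document}
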